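# The tilde and Petersen-type geometries of rank three are all finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tilde geometry and every Petersen-type geometry of rank 3 is finite. No group action, intersection property or other hypothesis beyond the diagram is used. A tilde geometry of rank 3 has at most 1,320,236 points. A Petersen-type geometry of rank 3 has at most 693 points, and this number is attained only by the geometry of $3\cdot M_{22}$. As an application we prove, without coset enumeration, that the tilde geometry of the Held group is simply connected.

## 1. Introduction

A *geometry of rank 3* consists of points, lines and planes, with a symmetric incidence relation between elements of different types. Every maximal set of pairwise incident elements must contain all three types. The geometry and the *residue* of each element (the system of elements incident with it) must be connected. We consider geometries with the following residues.

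- The points and lines of a plane form the projective plane of order 2.
- A line is incident with three points and $t$ planes, and each of these points is incident with each of these planes.
- Either $t=3$ and every point residue is the triple cover of the generalized quadrangle for $\mathrm{Sp}_4(2)$, or $t=2$ and the lines and planes through every point are the edges and vertices of the Petersen graph.

These are the *tilde geometries* ($T$-geometries) and the *Petersen-type geometries* ($P$-geometries) of rank 3. Nothing else is assumed. In particular, two lines may share several points, and the geometry is not assumed finite.

Ivanov and Shpectorov [IS1, IS2] classified the flag-transitive $T$- and $P$-geometries of all ranks. Those of rank 3 are listed in Table 1. Their finiteness comes at the end of the classification, after the amalgams of parabolic subgroups have been determined and their universal completions identified one by one.

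**Table 1.** The flag-transitive geometries of rank 3

| type | $P$ | $P$ | $T$ | $T$ | $T$ |
|---|---|---|---|---|---|
| group | $M_{22}$ | $3\cdot M_{22}$ | $M_{24}$ | $He$ | $3^7\cdot \mathrm{Sp}_6(2)$ |
| points | 231 | 693 | 1771 | 29,155 | 45,927 |

The program of Buekenhout [Bue], modelled on Tits's local approach to buildings [Tit], asks how much the diagram determines by itself. For $P$-geometries of rank 3 the strongest earlier result in this direction is the following.

**Theorem 1.1** (Hall and Shpectorov [HS1]). *Let $\mathcal G$ be a $P$-geometry of rank 3 in which*

1. *two distinct lines have at most one common point, and*
2. *any three pairwise collinear points lie in a plane.*

*Then $\mathcal G$ is isomorphic to $\mathcal G(M_{22})$ or $\mathcal G(3\cdot M_{22})$.*

These hypotheses cannot simply be dropped, since $\mathcal G(3\cdot M_{22})$ has a quotient with 63 points (see the last chapter of [IS2]). The group-free characterizations in rank 4 [CS, HS2] also rest on additional assumptions. We know of no earlier finiteness theorem, for either type, that uses the diagram alone.

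**Main Theorem.** *Every $T$- or $P$-geometry $\mathcal G$ of rank 3 is finite. More precisely:*

(i) *A $T$-geometry has at most $1{,}320{,}236$ points.*

(ii) *A $P$-geometry is either isomorphic to $\mathcal G(3\cdot M_{22})$, which has 693 points, or has at most 658 points.*

Thus each of the two diagrams has only finitely many geometries. We do not obtain the complete list, and we do not prove finiteness in rank 4 or more. Theorem 1.1 is used only for the sharp form of (ii); without it our argument gives the bound 850.

The proof has two steps. First we show that the collinearity graph, of valency $2N$, has no spectrum strictly between $N$ and $2N$. This is an instance of Garland's method [Gar]; see also [Opp]. Second, we construct a finitely supported function whose Rayleigh quotient exceeds $N$. The passage from such a function to a bound on the number of points is the Alon–Boppana argument, as in [Nil, CKNV].

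The new ingredient is the construction in the second step. The decagons in the point residues force certain paths issuing from a point to meet again in groups of at least five, as meridians on a sphere meet at the opposite pole. Deformations of paths through rank 2 residues are familiar from the theory of $C_3$-geometries [Tit, Ott]. For other finiteness theorems based on local data see [Wee, Che].

## 2. The residues

Throughout, $\mathcal G$ is a $T$- or $P$-geometry of rank 3 and $n\le\infty$ is its number of points. Each point lies on $N$ lines and $Nt/3$ planes, where
$$(N,t)=(45,3)\ \text{ for type } T,\qquad (N,t)=(15,2)\ \text{ for type } P.$$

For a point $p$ let $\Gamma_p$ be the incidence graph on the lines and planes through $p$, and let $d_p$ be its distance function. For type $P$ it is the Petersen graph with every edge subdivided. For type $T$ it is the Foster graph, which is distance-regular with intersection array
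$$\{3,2,2,2,2,1,1,1;\ 1,1,1,1,2,2,2,3\}\tag{2.1}$$
and has eigenvalues $\pm3,\pm\sqrt6,\pm2,\pm1,0$ [BCN, §13.2]. The numbers of vertices at distance $0,1,2,\dots$ from a given vertex are as follows.

| | |
|---|---|
| type $T$, from any vertex | 1, 3, 6, 12, 24, 24, 12, 6, 2 |
| type $P$, from a line | 1, 2, 4, 4, 8, 4, 2 |
| type $P$, from a plane | 1, 3, 3, 6, 6, 6 |

Both graphs have the following properties.

**(Γ1)** The girth is 10. Hence a path of length at most 5 without backtracking is a geodesic.

**(Γ2)** A line and a plane at distance 5 are joined by exactly two geodesics, and these have no common inner vertex. Hence a path of length 5 without backtracking lies in a unique decagon. Also, a plane at distance 5 from a line $\ell$ is adjacent to two lines at distance 4 from $\ell$ and to one at distance 6.

**(Γ3)** A line at distance 6 from a line $\ell$ lies in exactly two planes at distance 5 from $\ell$.

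**(Γ4)** If $C$ is the plane–line incidence matrix, then $C^{\mathsf T}C$ has the eigenvalue $3t$ on the constants, and its other eigenvalues are at most $2t$.

## 3. The spectral gap

For distinct points $p,q$ let $A(p,q)$ be the number of lines through both, and put $A(p,p)=0$. This is the adjacency matrix of a connected multigraph of valency $2N$. It defines a self-adjoint operator of norm at most $2N$ on the square-summable real functions on points.

**Lemma 3.1.** $(A-N)(A-2N)\ge 0$.

*Proof.* Let $\xi$ be finitely supported. For a line $\ell$ and a plane $z$, let $\Lambda(\ell)$ and $F(z)$ be the sums of $\xi$ over their points. Then
$$\sum_\ell\Lambda(\ell)^2=\langle (N+A)\xi,\xi\rangle,\qquad \sum_zF(z)^2=t\,\langle (N/3+A)\xi,\xi\rangle .$$
The sum of $\Lambda$ over all lines through $p$ is $((N+A)\xi)(p)$. Its sum over the three lines through $p$ in a plane $z$ is $F(z)+2\xi(p)$. So (Γ4) gives
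$$\sum_{z\ni p}\bigl(F(z)+2\xi(p)\bigr)^2\le 2t\sum_{\ell\ni p}\Lambda(\ell)^2+\frac tN\bigl((N+A)\xi\bigr)(p)^2 .$$
Sum over $p$. The left side becomes
$$11\sum_zF(z)^2+\frac{4Nt}3\|\xi\|^2=t\,\langle(5N+11A)\xi,\xi\rangle .$$
Hence $N(5N+11A)\le 6N(N+A)+(N+A)^2$, which is the assertion. ∎

**Corollary 3.2.** *If $\varphi$ is finitely supported and $Q=\langle (A-N)\varphi,\varphi\rangle>0$, then $\mathcal G$ is finite and*
$$n\le N\Bigl(\sum_p\varphi(p)\Bigr)^2\Big/\,Q .$$

*Proof.* By Lemma 3.1 the spectrum of $A$ lies in $[-2N,N]\cup\{2N\}$. If $2N$ belongs to the spectrum, it is isolated and therefore an eigenvalue. Its eigenfunctions are constant, by connectedness. So if $n=\infty$, then $A\le N$, contradicting $Q>0$. For finite $n$, projection of $\varphi$ onto the constants gives $Q\le N(\sum\varphi)^2/n$. ∎

The gap alone does not imply finiteness. Lemma 3.1 also holds, with $N=63$, for the infinite buildings of type $\tilde G_2$ and order 2. The difference lies in (Γ2), which we now use.

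## 4. Meridians

Fix a point $o$. We consider the following paths issuing from $o$.

- An *$R$-path* $(\ell,r)$ consists of a line $\ell$ on $o$ and a point $r\ne o$ of $\ell$.
- An *$S$-path* $(v,f,x,s)$ consists of a plane $v$ on $o$, a line $f$ of $v$ missing $o$, a plane $x\neq v$ on $f$, and a point $s$ of $x$ off $f$.
- A *$B$-path* $(\ell,r,\ell',b)$ consists of an $R$-path, a line $\ell'$ on $r$ with $d_r(\ell,\ell')=6$, and a point $b\ne r$ of $\ell'$.

The last point of a path is its *end*. The ends are called $R$-, $S$- and $B$-*points*. Different paths, even of different kinds, may have the same end, and an end may be $o$ itself. All arguments below allow such coincidences.

A *frame* $(\ell,r,z,m)$ consists of an $R$-path, a plane $z$ on $r$ with $d_r(\ell,z)=5$, and a line $m$ of $z$ missing $r$.

**Lemma 4.1.**

(a) *Let $(\ell,r)$ be an $R$-path, let $\ell,v,f,x,k$ be a geodesic in $\Gamma_r$, and let $s\ne r$ be a point of $k$. Then $(v,f,x,s)$ is an $S$-path. Every $S$-path arises in this way three times, once for each $r\in f$.*

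(b) *A frame $(\ell,r,z,m)$ determines two $S$-paths and one $B$-path, whose ends are the three points of $m$.*

(c) *The frames determining an $S$-path $(v,f,x,s)$ correspond bijectively to the lines $m$ with $d_s(x,m)=3$.*

(d) *A $B$-path $(\ell,r,\ell',b)$ is determined by four frames, with four different lines $m$.*

*Proof.* (a) In $v$ the lines $\ell$ and $f$ meet only in $r$, so $o\notin f$. In the same way $s\notin f$. Conversely, given an $S$-path and $r\in f$, take for $\ell$ the line $or$ of $v$ and for $k$ the line $rs$ of $x$. Then $\ell,v,f,x,k$ is a geodesic by (Γ1).

(b) By (Γ2), the lines of $z$ through $r$ are at distances $4,4,6$ from $\ell$. Each meets $m$ in one point. Apply (a) to the first two.

(c) If the $S$-path comes from a frame through the line $k$, then $x,k,z,m$ is a geodesic in $\Gamma_s$. Conversely, given such a geodesic, let $r$ be the intersection of $k$ and $f$ in $x$, and let $\ell$ be the line $or$ of $v$. Then $\ell,v,f,x,k,z$ is a geodesic in $\Gamma_r$, and $m$ misses $r$. The two constructions are mutually inverse.

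(d) By (Γ3) there are two choices of $z$ on $\ell'$. In each, $m$ is one of the two lines through $b$ other than $\ell'$. The four lines are distinct by (Γ1). ∎

We now define *meridians*, of two kinds.

- A meridian of the *first kind* $(\ell,r,z,m,z',q)$ consists of a frame, a plane $z'\neq z$ on $m$, and a point $q$ of $z'$ off $m$.
- A meridian of the *second kind* $(v,f,x,s,g,q)$ consists of an $S$-path, a line $g$ on $s$ with $d_s(x,g)=5$, and a point $q\neq s$ of $g$.

The end of a meridian is called an *$M$-point*. The name comes from the metric in which each maximal flag is a spherical triangle with angles $\pi/2,\pi/3,\pi/5$. There the meridians are local geodesics of length $\pi$. We do not use this metric.

Let $\alpha=(\ell,r,z,m,z',q)$ be a meridian of the first kind, and let $(v,f,x,s)$ be one of the two $S$-paths of its frame. Let $g$ be the line $sq$ of $z'$. With $k$ as above,
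$$x,\ k,\ z,\ m,\ z',\ g\tag{4.1}$$
is a path without backtracking in $\Gamma_s$. So $(v,f,x,s,g,q)$ is a meridian of the second kind. We call it a *neighbour* of $\alpha$.

**Lemma 4.2.** *For each point $q$, the two kinds of meridians ending at $q$ are equal in number. Denote this number by $\mu(q)$. If $\mu(q)>0$, then $\mu(q)\ge5$, and there is a two-way infinite sequence of neighbouring meridians ending at $q$ whose last lines and last planes*
$$\dots,\ g_{-2},\ z_{-1},\ g_0,\ z_1,\ g_2,\ z_3,\ \dots\tag{4.2}$$
*form a walk without backtracking in $\Gamma_q$.*

*Proof.* A meridian of the first kind has two neighbours, and their last lines are different lines of $z'$. By Lemma 4.1(c), the neighbours of a meridian of the second kind correspond to the geodesics (4.1) from $x$ to $g$ in $\Gamma_s$. By (Γ2) there are two of these, and they pass through different planes $z'$ on $g$.

So the meridians ending at $q$ form a finite bipartite graph of valency 2. Each of its cycles maps to a closed walk without backtracking in $\Gamma_q$. By (Γ1) such a walk has length at least 10. ∎

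Fix an $M$-point $q$ and a walk (4.2). For odd $i$, let $h_i$ be the line of $z_i$ through $q$ other than $g_{i\pm1}$. For type $T$ and even $i$, let $w_i$ be the plane on $g_i$ other than $z_{i\pm1}$.

For type $T$ we need one more kind of path. An *$E$-path* is defined like a meridian of the second kind, but with $d_s(x,g)=7$. Its end is an *$E$-point*.

**Lemma 4.3.**

(a) *The two points of $g_i$ other than $q$ are an $S$-point and an $M$-point.*

(b) *The two points of $h_i$ other than $q$ are a $B$-point and an $M$-point.*

(c) *There is a plane $u_i\ne z_i$ on $h_i$ such that every line of $u_i$ through $q$ contains a second $M$-point.*

(d) *For type $T$, if $j\neq g_i$ is a line of $w_i$ through $q$, then its two other points are an $M$-point and an $E$-point.*

*Proof.* Part (a) is immediate from the definition of a meridian of the second kind.

Let $(\ell,r,z,m,z_i,q)$ be the meridian belonging to $z_i$, and let $(\ell,r,\ell',b)$ be the $B$-path of its frame. Then $h_i$ is the line $bq$ of $z_i$. Its third point lies in $z_i$ off $m$, which proves (b).

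For (c), let $\tilde z\ne z$ be the other plane on $\ell'$ with $d_r(\ell,\tilde z)=5$. By (Γ2), the path $\tilde z,\ell',z,m,z_i,h_i$ in $\Gamma_b$ extends to a decagon
$$\tilde z,\ \ell',\ z,\ m,\ z_i,\ h_i,\ u_i,\ \tilde h,\ \tilde z',\ \tilde m .$$
Here $(\ell,r,\tilde z,\tilde m)$ is a frame. So the two points of $\tilde h$ other than $b$, which lie in $\tilde z'$ off $\tilde m$, are $M$-points. A line of $u_i$ through $q$ other than $h_i$ meets $\tilde h$ in one of them, and that point is not $q$. The line $h_i$ is covered by (b).

For (d), let $(v,f,x,s,g_i,q)$ be the meridian belonging to $g_i$. In $\Gamma_s$ the planes $z_{i\pm1}$ are at distance 4 from $x$, so $w_i$ is at distance 6. By (2.1), the two lines of $w_i$ through $s$ other than $g_i$ are at distances 5 and 7 from $x$. The line $j$ misses $s$ and meets both of them. ∎

## 5. Tilde geometries

In this section $\mathcal G$ has type $T$. Put $O=\{o\}$, and let $R,S,B,M,E$ be the sets of points defined above. Counting paths, and using Lemma 4.2 for $M$, we get
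$$|R|\le 90,\qquad |S|\le45\cdot4\cdot2\cdot4=1440,\qquad |B|\le 90\cdot12\cdot2=2160,$$
$$|M|\le 1440\cdot24\cdot2/5=13824,\qquad |E|\le1440\cdot6\cdot2=17280 .$$

Give these six classes the weights $\omega_X$ of Table 2. Let $\varphi(p)$ be the largest weight of a class containing $p$, and put $\varphi(p)=0$ if there is none.

**Table 2.**

| $X$ | $\omega_X$ | lower bound for $(A\varphi)(p)$, $p\in X$ | bound minus $45\,\omega_X$ |
|---|---|---|---|
| $O$ | 1215 | $90\omega_R$ | 135 |
| $R$ | 609 | $\omega_O+13\omega_R+48\omega_S+24\omega_B$ | 111 |
| $S$ | 306 | $3\omega_R+15\omega_S+12\omega_B+48\omega_M+12\omega_E$ | 99 |
| $B$ | 154 | $\omega_R+8\omega_S+3\omega_B+32\omega_M$ | 109 |
| $M$ | 110 | $5\omega_S+5\omega_B+23\omega_M+8\omega_E$ | 96 |
| $E$ | 27 | $\omega_S+8\omega_M+5\omega_E$ | 106 |

**Lemma 5.1.** *The lower bounds in Table 2 hold.*

*Proof.* The number $(A\varphi)(p)$ is the sum, over the lines through $p$, of the values of $\varphi$ at their two other points. In each case we exhibit distinct lines through $p$ and identify points on them. Row $O$ is clear.

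*Row $R$.* Let $(\ell,r)$ be an $R$-path. The line $\ell$ contributes $o$ and one $R$-point. The lines at distances 2, 4 and 6 from $\ell$ in $\Gamma_r$ contribute 12 $R$-points, 48 $S$-points and 24 $B$-points, respectively.

*Row $S$.* Let $(v,f,x,s)$ be an $S$-path. Each of the 3 lines of $x$ through $s$ contributes an $R$-point and an $S$-point. Each of the 12 lines at distance 3 from $x$ in $\Gamma_s$ contributes an $S$-point and a $B$-point, by Lemma 4.1. The 24 lines at distance 5 contribute 48 $M$-points. The 6 lines at distance 7 contribute 12 $E$-points.

*Row $B$.* Let $(\ell,r,\ell',b)$ be a $B$-path. The line $\ell'$ contributes $r$ and one $B$-point. The four lines $m$ of Lemma 4.1(d) contribute 8 $S$-points. They lead to 8 planes $z'$, and so to 16 lines at distance 4 from $\ell'$ in $\Gamma_b$. These contribute 32 $M$-points.

The third plane on $\ell'$ is at distance 7 from $\ell$ in $\Gamma_r$. By (2.1) it contains a second line through $r$ at distance 6 from $\ell$. Its two lines through $b$ other than $\ell'$ meet that line, and so contribute 2 more $B$-points.

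*Row $E$.* Let $(v,f,x,s,g,e)$ be an $E$-path. The line $g$ contributes $s$ and one $E$-point. In $\Gamma_s$, two of the planes on $g$ are at distance 6 from $x$, and one is at distance 8. In each of the first two, the other lines through $s$ are at distance 5 from $x$. In the last one they are at distance 7. So the six lines through $e$ coplanar with $g$ contribute 8 $M$-points and 4 $E$-points.

*Row $M$.* We use the walk (4.2) and Lemma 4.3. By (Γ1), the ball of radius 4 about $g_0$ in $\Gamma_q$ is a tree. It contains the following 19 distinct lines.

| lines | number | contribution of each, at least |
|---|---|---|
| $g_0,\ g_{\pm2},\ g_{\pm4}$ | 5 | $\omega_S+\omega_M$ |
| $h_{\pm1},\ h_{\pm3}$ | 4 | $\omega_B+\omega_M$ |
| the two further lines in each of $w_0,\ w_{\pm2}$ | 6 | $\omega_M+\omega_E$ |
| the two further lines in each of $u_{\pm1}$ | 4 | $\omega_M$ |

We find four more. The planes $z_5$, $w_4$ and $u_3$ are at distance 5 from $g_0$, so each of them is adjacent to one line at distance 6 from $g_0$. These three lines are distinct. Indeed, $z_5$ and $w_4$ have only $g_4$ in common, and $u_3$ is at distance 4 from both. Since $\omega_S\ge\omega_B$, the three lines contribute at least $\omega_B+\omega_M$, $\omega_M+\omega_E$ and $\omega_M$, respectively.

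Finally, the path $w_0,g_0,z_1,g_2,z_3,g_4$ extends to a decagon. This decagon continues through $z_5$ or $w_4$ to a line $k\ne g_4$. The line $k$ is at distance 4 from $g_0$, along a geodesic through $w_0$, so it has not yet been counted. Since $\omega_B\ge\omega_E$, it contributes at least $\omega_M+\omega_E$.

The 23 contributions add up to the entry in row $M$. ∎

*Proof of part (i) of the Main Theorem.* For $p$ in the support of $\varphi$, apply Lemma 5.1 to a class $X\ni p$ with $\varphi(p)=\omega_X$. This gives $(A\varphi)(p)\ge45\varphi(p)+96$. Hence
$$\langle(A-45)\varphi,\varphi\rangle\ge96\sum_p\varphi(p)>0 .$$
Moreover,
$$\sum_p\varphi(p)\le1215+90\cdot609+1440\cdot306+2160\cdot154+13824\cdot110+17280\cdot27=2{,}816{,}505 .$$
By Corollary 3.2, $n\le45\cdot2{,}816{,}505/96<1{,}320{,}237$. ∎

## 6. Petersen-type geometries

In this section $\mathcal G$ has type $P$. To obtain a sharp bound we count paths with multiplicities, so that coincidences among them strengthen the estimate.

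Let $\delta$ be the characteristic function of $o$. Let $\rho(q)$, $\sigma(q)$ and $\beta(q)$ be the numbers of $R$-, $S$- and $B$-paths ending at $q$. The sums of $\rho,\sigma,\beta$ over all points are $30$, $160$ and $120$.

**Lemma 6.1.** *We have $A\delta=\rho$ and, pointwise,*
$$A\rho=30\delta+9\rho+3\sigma+\beta,\qquad A\sigma=16\rho+9\sigma+8\beta+\mu,\qquad A\beta\ge4\rho+6\sigma+\beta+\mu .$$

*Proof.* Each left side counts paths prolonged by one step along a line $g$ to a different point $q$. We sort these by the position of $g$.

For an $R$-path $(\ell,r)$, the case $g=\ell$ gives $30\delta+\rho$. If $d_r(\ell,g)=2$, then $o$ and $q$ are distinct points of the plane containing $\ell$ and $g$, and we obtain an $R$-path ending at $q$. Each $R$-path is obtained $2\cdot4=8$ times. Distance 4 gives $3\sigma$ by Lemma 4.1(a), and distance 6 gives $\beta$.

For an $S$-path $(v,f,x,s)$, first let $g$ lie in $x$. If $q\in f$, we obtain each $R$-path $2\cdot2\cdot4=16$ times, according to the choices of $v$, $f$ and $s$. If $q\notin f$, we obtain each $S$-path three times. The case $d_s(x,g)=3$ amounts to a frame, one of its two $S$-paths, and another point $q$ of $m$. An $S$-path belongs to six frames and a $B$-path to four, so this case gives $6\sigma+8\beta$. Distance 5 gives $\mu$.

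For a $B$-path $(\ell,r,\ell',b)$, the case $g=\ell'$ gives $4\rho+\beta$. Both planes on $\ell'$ are at distance 5 from $\ell$. So the case $d_b(\ell',g)=2$ amounts to a frame with one of its $S$-paths, and gives $6\sigma$. At distance 4, the geodesic $\ell',z,m,z',g$ produces each meridian of the first kind exactly once, which gives $\mu$. We discard distance 6. ∎

**Proposition 6.2.** *Put $\varphi=28\delta+15\rho+5\sigma+2\beta$. Then $\mathcal G$ is finite and*
$$n\le\frac{15\cdot1518^2}{40620+35\sum_{q\in M}\varphi(q)} .\tag{6.1}$$
*In particular, $n\le850$.*

*Proof.* We have $\sum\varphi=1518$, and Lemma 6.1 gives
$$(A-15)\varphi\ge30\delta+26\rho+27\sigma+27\beta+7\mu .$$
All these functions take nonnegative integer values. So $\langle\rho,\rho\rangle\ge30$, $\langle\sigma,\sigma\rangle\ge160$ and $\langle\beta,\beta\rangle\ge120$. Therefore
$$\langle(A-15)\varphi,\varphi\rangle\ge30\cdot28+26\cdot15\cdot30+27\cdot5\cdot160+27\cdot2\cdot120+7\langle\mu,\varphi\rangle .$$
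The right side equals $40620+7\langle\mu,\varphi\rangle$. Now use Lemma 4.2 and Corollary 3.2. ∎

**Lemma 6.3.** *Every line through an $M$-point contains a second $M$-point.*

*Proof.* Regard the residue of an $M$-point $q$ as the Petersen graph. Call a vertex *good* if each of its three edges, as a line through $q$, contains a second $M$-point. By Lemma 4.3 all the $z_i$ and $u_i$ are good. These include all neighbours of the $z_i$.

Every vertex is within distance 2 of $z_1$. So the only vertices that can fail to be good are the two neighbours of $u_1$ other than $z_1$. These are not adjacent, so every edge has a good end. ∎

**Lemma 6.4.** *If some $M$-point is equal to $o$ or collinear with $o$, then $n\le658$.*

*Proof.* We first show that at least ten $R$-paths end in $M$. If $o\in M$, Lemma 6.3 gives at least fifteen.

Suppose that $o\notin M$, and consider the lines through $o$ that meet $M$. There is at least one, and each contains two $M$-points. Let $\ell$ be such a line, let $r\in\ell\cap M$, and let $v$ be a plane on $\ell$. A line of $v$ through $r$ other than $\ell$ contains a second $M$-point. So $v$ contains a second line through $o$ that meets $M$. The lines in question therefore form a subgraph of the Petersen graph with no vertex of valency 1. This subgraph has at least five edges, which gives ten $R$-paths.

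For each of these $R$-paths $(\ell,r)$, apply Lemma 6.3 to the eight lines at distance 4 and the two lines at distance 6 from $\ell$ in $\Gamma_r$. By Lemma 4.1(a), at least $\lceil80/3\rceil=27$ of the $S$-paths end in $M$. So do at least 20 of the $B$-paths. Hence
$$\sum_{q\in M}\varphi(q)\ge15\cdot10+5\cdot27+2\cdot20=325,$$
and (6.1) gives $n\le664$. Counting incident point–plane pairs shows that $7$ divides $10n$. So $n\le658$. ∎

*Proof of part (ii) of the Main Theorem.* If conditions (1) and (2) of Theorem 1.1 hold, then $\mathcal G$ is $\mathcal G(M_{22})$ or $\mathcal G(3\cdot M_{22})$, and we are done. So suppose that one of them fails.

If (1) fails, let $\ell\ne\ell'$ be lines with two common points $o$ and $r$, and put $q=o$. If (2) fails, let $o,r,q$ be pairwise collinear points lying in no plane, and take lines $\ell$ on $o,r$ and $\ell'$ on $r,q$. In both cases $d_r(\ell,\ell')$ is 4 or 6. With $o$ as base point, $q$ is thus the end of an $S$-path $(v,f,x,q)$ or of a $B$-path $(\ell,r,\ell',q)$. Moreover, $q$ is equal to $o$ or collinear with $o$.

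Let $L$ be the set of lines at distance 5 from $x$ in $\Gamma_q$ in the first case, and at distance 4 from $\ell'$ in the second. On a line of $L$, both points other than $q$ are $M$-points. If $q=o$, Lemma 6.4 applies.

Otherwise let $k$ be a line through $q$ and $o$. If $k$ lies in $x$ (first case) or $k=\ell'$ (second case), then $o$ is itself the end of an $S$-path or a $B$-path. We may then replace $q$ by $o$.

In all remaining cases some line of $L$ is equal to $k$ or coplanar with $k$. Indeed, in the Petersen graph every edge not containing $x$ meets the hexagon of vertices at distance 2 from $x$. Likewise, every edge at distance 2 or 6 from $\ell'$ in $\Gamma_q$ meets an edge at distance 4. This line of $L$ lies in a plane with $o$, so Lemma 6.4 applies again. ∎

## 7. Applications

**Finitely many geometries.** A point lies on at most 45 lines and 45 planes. So up to isomorphism there are only finitely many $T$- and $P$-geometries of rank 3, and their classification is a finite problem. In any $T$- or $P$-geometry of rank 4, every point residue is finite and belongs to a fixed finite list.

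**Simple connectedness.** A cover of a $T$- or $P$-geometry belongs to the same diagram, so the Main Theorem bounds fundamental groups. For example, a proper cover of $\mathcal G(3\cdot M_{22})$ would have at least 1386 points. Thus Proposition 6.2 alone recovers the known simple connectedness of this geometry.

The simple connectedness of $\mathcal G(He)$ was established by Heiss [Hei] by coset enumeration on a computer. We know of no earlier proof that avoids such a computation.

**Theorem 7.1.** *The geometry $\mathcal G(He)$ is simply connected.*

*Proof.* We use the following standard facts [Atlas, RSt]. The group $He$ is simple of order $4{,}030{,}387{,}200$ and has trivial Schur multiplier. The stabilizers of a point and of a plane are $2^6{:}3\cdot S_6$ and the perfect group $2^{1+6}.L_3(2)$.

Let $K$ be the deck group of the universal cover, and let $U$ be the group of all lifts of elements of $He$. Then $U/K\cong He$. By the Main Theorem, $29{,}155\,|K|\le1{,}320{,}236$, so $|K|\le45$.

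The group $U$ is flag-transitive on the cover. It is generated by the stabilizers $U_1$ and $U_3$ of an incident point and plane, which are isomorphic to the two groups above. The perfect group $U_3$ contains a Sylow 2-subgroup of $U_1$, since $|U_1:U_1\cap U_3|=45$. As $U_1$ has no nontrivial quotient of odd order, $U$ is perfect.

The group $K$ is generated by at most five elements, so $|\operatorname{Aut}K|\le45^5<|He|$. Hence $C=C_U(K)$ is not contained in $K$. Since $He$ is simple, $U=CK$, and $C$ is a central extension of $He$. This extension splits, so $U\cong K\times He$. Then $K$ is a perfect group of order less than 60, and therefore $K=1$. ∎

**Remaining questions.** Is every $T$- or $P$-geometry of rank 3 covered by one of the geometries in Table 1? Is every $T$- or $P$-geometry of rank at least 4 finite? The arguments above do not decide either question.
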